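\documentclass[aps,prx,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Deriving Eigenstate Typicality and Strong Eigenstate Thermalization\\ from a Static Finite-Range Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The eigenstate thermalization hypothesis (ETH) has recently been traced to an eigenstate typicality principle (ETP), which remains an assumption about the Hamiltonian. Here we construct Hamiltonians for which the subsystem form of ETP is a theorem. They are time independent and describe fermions on an $L\times L$ lattice, with a fixed number of modes per site and bounded interactions of fixed range. In every eigenstate, every local observable takes its microcanonical value up to an error that can be made smaller than $e^{-S}$. At every nonzero temperature, this value agrees with the Gibbs average up to $O(1/L)$, and every off-diagonal matrix element is $O(L^{-1/3})$. To our knowledge, this is the first proof of the strong ETH for all local observables of a static finite-range Hamiltonian with fixed local dimension. The proof combines a reversible dynamics that covers each energy shell uniformly with perturbation gadgets that work on the entire spectrum. The couplings are engineered and depend on $L$.
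\end{abstract}
\maketitle

\section{Introduction}

An energy eigenstate does not evolve. An isolated system can therefore thermalize from every initial state only if each of its eigenstates is already thermal. The eigenstate thermalization hypothesis (ETH)~\cite{Deutsch,Srednicki,Review} expresses this through the matrix elements of a local observable $A$,
\begin{equation}
A_{mn}=\mathcal A(E)\delta_{mn}+e^{-S(E)/2}f(E,\omega)R_{mn}.
\label{eq:ETH}
\end{equation}
Here $E$ and $\omega$ are the mean and difference of the two energies, $\mathcal A$ is the thermal average, $S$ is the entropy, $f$ is an envelope, and $R_{mn}$ has unit mean square. The \emph{strong} ETH is the statement that $A_{nn}-\mathcal A(E_n)$ vanishes in the thermodynamic limit for all eigenstates, without exception. It has considerable numerical support~\cite{Review,Kim}.

Wang~\cite{Wang} proposed to obtain Eq.~\eqref{eq:ETH} from the geometry of the energy shell and one dynamical postulate, the eigenstate typicality principle (ETP). The postulate says that local measurements cannot tell a chaotic eigenstate from a typical state of the shell. It is not proved there for any Hamiltonian.

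The unconditional results known to us each give up part of the problem. The weak ETH for translation-invariant systems allows exceptional eigenstates~\cite{Biroli,Mori}. Results for all eigenstates hold for Wigner matrices~\cite{CES}, for random translation-invariant interactions among all spins~\cite{Sugimoto}, and for free fermions with a nonlocal random perturbation~\cite{Roos}. For unperturbed free fermions they concern the coarse-grained density~\cite{ST,Benoist}. Ippoliti and Long~\cite{IL} proved ETH for almost all eigenstates of certain circuits. They embedded these circuits in static local Hamiltonians, whose clock particles are free fermions with conserved occupations. Tsuji~\cite{Tsuji} proved the strong ETH, with exponentially small errors, for brickwork Clifford circuits. These are driven systems and have only infinite temperature. This leaves a basic question: does any static finite-range Hamiltonian with fixed local dimension have only thermal eigenstates?

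In this work we show that such Hamiltonians exist, using two ingredients. The first is an energy-conserving reversible dynamics in which every orbit covers its energy shell uniformly. It adapts the Euler-tour simulation of irreversible computation~\cite{Sipser,LMT}. As in Ref.~\cite{IL}, we use a periodic Feynman--Kitaev clock~\cite{KSV}, and the eigenstates are plane waves on long cycles. The second ingredient realizes this dynamics by local interactions. The usual perturbation gadgets~\cite{KKR,OT,CMP} control a low-energy subspace, whereas the strong ETH concerns the whole spectrum. We therefore use a clock with no illegal states and a gadget whose effect does not depend on the state of its mediator. Both are stored in unpaired Majorana modes~\cite{Kitaev}.

Section~\ref{sec:kin} describes the lattice and its energy shells. Section~\ref{sec:ETP} states the theorem and constructs the dynamics. Section~\ref{sec:ETH} derives ETH, and Sec.~\ref{sec:end} discusses the limits of the result. The appendices contain the remaining proofs.

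\section{Lattice, Energy Shells, and Equivalence of Ensembles}
\label{sec:kin}

This section defines a reference Hamiltonian $H_0$ that fixes the thermodynamics. Throughout, $L$ is large, and $c,C$ denote positive constants independent of $L$.

Each site of an $L\times L$ square lattice carries $F=4F_1+2$ fermion modes, where $F_1$ is an absolute constant chosen in Appendix~\ref{app:gadget}. We regard the modes as $F$ layers. The first is the \emph{carrier} layer and the second is the \emph{host} layer. They are followed by $2F_1$ pairs, each consisting of a \emph{filler} layer and then a \emph{wire} layer. In $F_1$ of the wire layers the rows are called wires, and in the others the columns are.

We order the pairs (layer, site) along one path. Each layer is traversed line by line in alternating directions, starting at the corner where the previous layer ended. In a wire layer, the lines of the traversal are perpendicular to the wires.

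Let $\ell=\lfloor(\log_2L/2F)^{1/2}\rfloor$. On each wire we choose a \emph{home} site $(X,Y)$, so that different homes are more than $\ell$ apart in the maximum norm. To do so, require $X-Y$ modulo $L$ to lie in $[L/8,3L/8]$ for rows and in $[5L/8,7L/8]$ for columns, and choose greedily. Each wire has at least $L/5$ candidates, and earlier choices exclude at most $F(2\ell+1)^2$ of them.

At each home we set aside one of the two Majorana operators of the host layer and call it the \emph{hidden Majorana} of that wire. The remaining host Majoranas are paired consecutively along the path. Each pair lies on equal or adjacent sites and defines a fermion mode, which we attach to the site of its first member. These modes and those of all other layers are the \emph{data modes}. We number them $a=0,\dots,M$ along the path. Consecutive data modes are a bounded distance apart.

Each data mode receives an integer \emph{level} $\varepsilon_a$. The carrier and host layers have level $1$. In the $f$th wire layer, the successive lines of the traversal have levels
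\begin{equation}
\Lambda_f,\ \Lambda_f+1,\ \dots,\ \Lambda_f+L-1,\qquad \Lambda_f=10^fFL.
\label{eq:bands}
\end{equation}
Each filler layer runs through the missing levels in increasing order, as evenly as possible. Thus $\varepsilon_{a+1}-\varepsilon_a\in\{0,1\}$, the top level is $J=\Theta(L)$, and every level contains at least $cL$ modes. The levels along any wire are distinct. We set
\begin{equation}
H_0=\frac1J\sum_{a=0}^M\varepsilon_a\hat n_a ,\qquad \hat n_a=c_a^\dagger c_a .
\end{equation}
Its largest eigenvalue is $E_{\max}=\Theta(L^2)$. The \emph{shell} of energy $E$ is the corresponding eigenspace, with projector $\Pi_E$ and dimension $e^{S(E)}$. Its occupation patterns $x=(x_0,\dots,x_M)$ form a set $\Omega_E$. We write $\langle A\rangle_E=e^{-S(E)}\Tr(\Pi_EA)$.

A square of side $\ell$ meets at most $k=\lfloor\log_2L\rfloor$ data modes and at most one hidden Majorana $\gamma$. A \emph{local observable} is a fermion-parity-even operator of norm at most one built from these. The definition includes every even operator of norm at most one supported in the square. We can write
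\begin{equation}
A=A_0+\gamma A_1,\qquad \|A_0\|,\|A_1\|\le1,
\label{eq:split}
\end{equation}
where $A_0$ is an even and $A_1$ an odd data operator.

Fix $\kappa>0$, and call $E$ a \emph{bulk energy} if $\kappa\le E/E_{\max}\le1-\kappa$. Constants may depend on $\kappa$. Let $\langle\cdot\rangle_\beta$ be the Gibbs state of $H_0$ with mean energy $E$, and put $\mathcal A(E)=\langle A\rangle_\beta$. The occupations are independent in this state. For any function $G$ of at most $\sqrt L$ occupations and any bulk energy (see Appendix~\ref{app:LLT}),
\begin{equation}
|\langle G\rangle_E-\langle G\rangle_\beta|\le C\|G\|/L .
\label{eq:equiv}
\end{equation}

\section{Eigenstate Typicality from Local Dynamics}
\label{sec:ETP}

\subsection{Mathematical formulation and main result}

Reference~\cite{Wang} distinguishes weak and strong forms of ETP. The weak form fixes the shell averages of $A_{nn}$ and $|A_{mn}|^2$, with errors $O(e^{-S/2})$ and $O(e^{-S})$. As stated, it holds for every Hamiltonian. The first average is the microcanonical value by definition. The second is $O(e^{-S})$, as is its Haar value, because $\sum_m|A_{mn}|^2\le\|A\|^2$. The weak form thus holds even for $H_0$, whose occupation eigenstates are not thermal. We prove instead the strong subsystem form, which requires each individual eigenstate to be locally microcanonical with exponential accuracy.

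\begin{theorem}
There are absolute constants $F$, $r_0$ and $L_0$ with the following property. For every $L\ge L_0$ and $0<\eta\le L^{-2}$ there is a Hamiltonian
\begin{equation}
H=H_0+\sum_\xi W_\xi,\qquad \sum_\xi\|W_\xi\|\le\eta,
\label{eq:H}
\end{equation}
with $W_\xi$ even and supported within distance $r_0$ of site $\xi$, such that the following holds. Let $|n\rangle$ be any unit eigenvector of $H$, let $E$ be the shell energy nearest to its eigenvalue, and let $A$ be any local observable.

(i) At every energy,
\begin{equation}
|A_{nn}-\langle A\rangle_E|\le\eta .
\label{eq:main1}
\end{equation}

(ii) If $E$ is a bulk energy, then for every unit eigenvector $|m\rangle$ orthogonal to $|n\rangle$,
\begin{equation}
|A_{nn}-\mathcal A(E)|\le \frac CL,\qquad |A_{mn}|\le \frac{C}{L^{1/3}} .
\label{eq:main2}
\end{equation}
\end{theorem}

Averaging Eq.~\eqref{eq:main1} over the window $|E_n-E|<1/2J$ shows that $\langle A\rangle_E$ is, up to $\eta$, the microcanonical average of $H$ itself. Likewise, $\mathcal A(E)$ is a Gibbs average of $H$ up to $O(\eta)$. For $\eta=2^{-FL^2}\le e^{-S(E)}$, statement (i) is the subsystem form of ETP with an error exponentially small in the volume.

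\subsection{Uniform coverage of the energy shell}

The dynamics uses a few counters, with $O(\log L)$ bits in total. Let $q$ be the least power of two with $q^4\ge L$, and put $N=q^4<16L$. We select $h=q^3$ hidden Majoranas $\gamma_1,\dots,\gamma_h$, called the \emph{memory}, with parity $Q=\gamma_1\cdots\gamma_h$. We rotate them by a normalized Hadamard matrix and store the counters in $O(\log L)$ of the rotated operators, called \emph{register Majoranas}. A digit of $m$ bits uses $2m+1$ of them, whose even products span the full matrix algebra of dimension $2^m$. Every counter range will be a power of two, so every register state is legal. Each physical memory Majorana decomposes as
\begin{equation}
\gamma_j=\gamma_\parallel+\gamma_\perp,\qquad \|\gamma_\parallel\|\le C\sqrt{\frac{\log L}{h}}\le \frac{C}{L^{1/3}},
\label{eq:spread}
\end{equation}
where $\gamma_\parallel$ is a combination of register Majoranas and $\gamma_\perp$ commutes with all counter operators.

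An \emph{instruction} is a map on occupation patterns that conserves $H_0$ and reads and changes at most four nearby modes. It need not be invertible. Appendix~\ref{app:sort} proves the following.

\begin{lemma}\label{lem:sort}
There is a program of instructions $\pi_0,\dots,\pi_{P-1}$, with $\pi_{P-1}$ the identity, whose repetition drives every $x\in\Omega_E$ to one fixed point depending only on $E$.
\end{lemma}

Consider the graph on $\Omega_E\times\mathbb Z_P$ in which $(x,p)$ has the parent $(\pi_p(x),p+1)$. By Lemma~\ref{lem:sort}, it consists of one cycle of length $P$ with trees attached. We give each vertex $y$ a direction, $\uparrow$ or $\downarrow$, and an orientation $o=\pm$. The children of a vertex differ only on the modes of one instruction. We order them lexicographically if $o=+$, and in reverse if $o=-$. One step of the reversible dynamics is defined by three rules.
\begin{itemize}
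\item From $(y,\downarrow)$, go to the first child of $y$ with direction $\downarrow$. If there is no child, go to $(y,\uparrow)$.
\item From $(y,\uparrow)$, go to the next sibling of $y$ with direction $\downarrow$. If there is none, go to the parent with direction $\uparrow$.
\item Reverse $o$ whenever $p$ passes between $P-1$ and $0$.
\end{itemize}
Vertices with $p=0$ have exactly one child, so the last rule causes no ambiguity. Every state has exactly one predecessor, and the step is a permutation.

\begin{lemma}\label{lem:tour}
Every orbit of this permutation visits every vertex exactly twice.
\end{lemma}

\begin{proof}
Let $y$ lie off the cycle. By induction on the height of its subtree, the orbit goes from $(y,\downarrow,o)$ to $(y,\uparrow,o)$ and meanwhile visits every proper descendant twice.

Let $y_p$ be the cycle vertices. From $(y_p,\uparrow,o)$, the orbit tours the subtrees of the siblings that follow $y_p$ and reaches $(y_{p+1},\uparrow)$. After one turn around the cycle, $o$ is reversed. The second turn therefore tours exactly the siblings missed in the first, and then the orbit closes. Every vertex has been visited twice. The same argument applies to the different orbit through the states $(y_p,\downarrow,\pm)$. There are four states per vertex, so no other orbit exists.
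\end{proof}

Without the reversal of $o$, an orbit could miss most of the shell and would support nonthermal eigenstates.

We implement each local change of pattern by a product of the operators $c_a^\dagger$, $c_a$, $\hat n_a$ and $1-\hat n_a$. If the product is odd, we multiply it by a fixed hidden Majorana $\chi_0$ outside the memory. Including the changes of $p$, direction and orientation, and summing over all cases, gives an even unitary $U_0$ that commutes with $H_0$. It maps the subspace of each classical state onto that of its successor. An eigenvector $\phi$ of $U_0$ therefore has constant weight along each orbit. If $\phi$ is a unit vector in the shell $E$, Lemma~\ref{lem:tour} gives
\begin{equation}
\langle\phi|G|\phi\rangle=\langle G\rangle_E
\label{eq:flat}
\end{equation}
for every function $G$ of the occupations.

\subsection{Removal of local coherences}

Equation~\eqref{eq:flat} does not cover observables that change occupations. To treat them, we run a mixing program between consecutive steps of $U_0$.

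A \emph{sweep} runs once along the path, upward or downward, and applies one local operation at each position. We pad it with idle steps as specified in Appendix~\ref{app:gadget}. It has length $O(L^2)$ and ends with an idle step.

The unitary $1-(c_a-c_{a+1})^\dagger(c_a-c_{a+1})$ exchanges the modes $a$ and $a+1$. An upward sweep that applies it whenever $\varepsilon_a=\varepsilon_{a+1}$ produces a unitary $\Xi$, which permutes the modes of each level in a single cycle. The downward sweep produces $\Xi^{-1}$. Another sweep produces
\begin{equation}
\Phi=\exp\Big(\frac{2\pi i}{R}\sum_aw_a\hat n_a\Big),\qquad R=N^{12},
\end{equation}
with integers $w_a$ chosen below.

A \emph{block} has $2N$ rounds, labeled by $d\in\{0,1\}$ and $0\le s<N$. Each round has two sweeps. The first applies $\Phi$ if $d=s=0$ and is otherwise idle. The second applies $\Xi$ if $d=0$ and $\Xi^{-1}$ if $d=1$. A complete block thus implements $\Phi$.

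The mixing program $g_0,\dots,g_{T-1}$ consists of $R$ blocks. Write its time as $\tau=(r,d,s,j)$, where $r$ labels the block and $j$ the position in the round. Then
\begin{equation}
g_{\tau-1}\cdots g_0=V_{dsj}\Phi^r ,
\end{equation}
where $V_{dsj}$ permutes modes within levels and rotates their phases. At $\tau=T-1$ this product is $\Phi^R=1$.

Let $I$ be the set of data modes meeting a square. For an observable $A$ of that square, $A_{dsj}=V_{dsj}^\dagger AV_{dsj}$ involves a permuted set $I_{dsj}$, which does not depend on $w$. We choose $w$ so that
\begin{equation}
\textstyle\sum_aw_a\nu_a\not\equiv0\pmod R
\label{eq:w}
\end{equation}
for every nonzero vector $\nu$ with entries in $\{0,\pm1\}$ that is supported on the union of two such sets from the same square. There are at most $CL^2\cdot L^6\cdot3^{2k}<R$ such vectors. For uniformly random $w$, each violates Eq.~\eqref{eq:w} with probability $1/R$. A suitable $w$ therefore exists.

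Let $B$ be an even operator built from such a union and one real linear combination of hidden Majoranas. By Eq.~\eqref{eq:w}, averaging $\Phi^{-r}B\Phi^r$ over $r$ removes every term that changes an occupation. This includes all terms linear in the hidden Majorana, since they are odd in the data. What remains is a function of the occupations. Equation~\eqref{eq:flat} now gives
\begin{equation}
\frac1R\sum_{r=0}^{R-1}\langle\phi|\Phi^{-r}B\Phi^r|\phi\rangle=\langle B\rangle_E .
\label{eq:key}
\end{equation}

One step of the combined dynamics is
\begin{equation}
U=\sum_{\tau=0}^{T-2}|\tau+1\rangle\langle\tau|\otimes g_\tau+|0\rangle\langle T-1|\otimes U_0 .
\label{eq:U}
\end{equation}
It commutes with $H_0$ and $Q$. Although $U$ is nonlocal, its eigenvectors can be realized by a local Hamiltonian.

\begin{lemma}\label{lem:local}
For every $\delta>0$ there is a Hamiltonian of the form \eqref{eq:H}, with $\sum_\xi\|W_\xi\|\le\delta$, such that every unit eigenvector of $H$ is within $\delta$ of a joint unit eigenvector of $H_0$, $U$ and $Q$.
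\end{lemma}

The proof is in Appendices~\ref{app:gadget} and~\ref{app:wire}.

\section{Derivation of the Strong ETH}
\label{sec:ETH}

We apply Lemma~\ref{lem:local} with $\delta$ sufficiently small compared with $\eta$. It then suffices to study a joint unit eigenvector $\psi$ of $H_0$, $U$ and $Q$, with $H_0\psi=E\psi$ and $U\psi=\lambda\psi$. Equation~\eqref{eq:U} forces
\begin{equation}
\psi=T^{-1/2}\sum_\tau\lambda^{-\tau}|\tau\rangle\otimes V_{dsj}\Phi^r\phi ,
\end{equation}
where $\phi$ is a unit eigenvector of $U_0$ in the same shell. Let $\psi'$ be a second such vector, in any shell. If $A$ commutes with the counter operators, then
\begin{equation}
\langle\psi'|A|\psi\rangle=\frac1T\sum_\tau\Big(\frac{\lambda'}{\lambda}\Big)^{\tau}\langle\phi'|\Phi^{-r}A_{dsj}\Phi^r|\phi\rangle .
\label{eq:element}
\end{equation}

\subsection{Diagonal ETH from uniform coverage}

Suppose first that the square of $A$ contains no memory Majorana. Set $\psi'=\psi$ in Eq.~\eqref{eq:element} and sum over $r$ using Eq.~\eqref{eq:key}. Since $V_{dsj}$ commutes with $\Pi_E$, we have $\langle A_{dsj}\rangle_E=\langle A\rangle_E$. Hence
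\begin{equation}
\langle\psi|A|\psi\rangle=\langle A\rangle_E .
\label{eq:exact}
\end{equation}
If $\gamma$ in Eq.~\eqref{eq:split} belongs to the memory, then $\gamma A_1$ anticommutes with $Q$. It contributes to neither side of Eq.~\eqref{eq:exact}, and the argument applies to $A_0$. This proves Eq.~\eqref{eq:main1}.

Both ensembles of $H_0$ see only the part of $A$ that is a function of the occupations. Equation~\eqref{eq:equiv} therefore gives the first bound in Eq.~\eqref{eq:main2}.

\subsection{Off-diagonal ETH from cyclic shifts}

Because $\langle m|n\rangle=0$, we may subtract $\langle A\rangle_E$ from $A$. If $\gamma$ belongs to the memory, we also replace it by $\gamma_\perp$, at a cost of $CL^{-1/3}$ by Eq.~\eqref{eq:spread}. The resulting operator, still called $A$, has bounded norm, commutes with the counters, and satisfies $\langle A\rangle_E=0$.

In Eq.~\eqref{eq:element}, first sum over $s$. This produces the operators
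\begin{equation}
B_{dj}=\frac1N\sum_{s=0}^{N-1}e^{is\theta}A_{dsj},
\end{equation}
with a real $\theta$ determined by $\lambda'/\lambda$. The Cauchy--Schwarz inequality and Eq.~\eqref{eq:key}, applied to each term of $B_{dj}^\dagger B_{dj}$, give
\begin{align}
|\langle\psi'|A|\psi\rangle|^2&\le\max_{d,j}\frac1R\sum_r\|B_{dj}\Phi^r\phi\|^2\nonumber\\
&\le\max_{d,j}\frac1{N^2}\sum_{s,s'}\big|\langle A_{dsj}^\dagger A_{ds'j}\rangle_E\big| .
\label{eq:CS}
\end{align}

For fixed $d$ and $j$, the sets $I_{dsj}$ are successive images of one set under the permutation $\Xi^{\pm1}$. Every cycle of this permutation has length at least $cL$, and $N<16L$. For each $s$, at most $Ck^2$ values of $s'$ therefore give overlapping sets. These pairs contribute at most $Ck^2/L$ to Eq.~\eqref{eq:CS}.

For disjoint sets, the expectation equals $\langle\overline GG'\rangle_E$. Here $G$ and $G'$ are the parts of the two operators that are functions of the occupations, and both have zero microcanonical mean. They are independent in the Gibbs state, so Eq.~\eqref{eq:equiv} bounds this expectation by $C/L$.

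Altogether $|\langle\psi'|A|\psi\rangle|\le Ck/\sqrt L$. Adding the cost of Eq.~\eqref{eq:spread} and the error $O(\delta)$ gives the second bound in Eq.~\eqref{eq:main2}. This completes the proof of the theorem.

\subsection{Energy and frequency dependence}

The function $\mathcal A(E)$ is an average over independent Fermi--Dirac occupations and is analytic in $E$. In the bulk, $d\beta/dE=O(L^{-2})$, so $\mathcal A'(E)=O(L^{-2})$ for an observable of fixed support. The long-time average of any initial state is a mixture of eigenvectors. Hence every initial state in a bulk energy window of width $o(L^2)$ has thermal long-time averages as $L\to\infty$.

The entropic factor in Eq.~\eqref{eq:ETH} follows from a sum rule for each eigenstate. Write $A=\sum_\omega A^{(\omega)}$ with $[H_0,A^{(\omega)}]=\omega A^{(\omega)}$. The operator $A^{(\omega)\dagger}A^{(\omega)}$ is again a local observable. As $\delta\to0$, the spectral projector of $H$ near $E+\omega$ tends to $\Pi_{E+\omega}$. For small enough $\delta$, Eq.~\eqref{eq:exact} thus gives
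\begin{align}
{\sum_{m\ne n}}'|A_{mn}|^2={}&\langle A^{(\omega)\dagger}A^{(\omega)}\rangle_E\nonumber\\
&-\delta_{\omega,0}|\langle A\rangle_E|^2+O(\eta),
\label{eq:sumrule}
\end{align}
where the sum runs over an eigenbasis of the window around $E+\omega$. That window contains $e^{S(E+\omega)}$ states. The mean square of $A_{mn}$ therefore carries the factor $e^{-S}$, with a thermal coefficient that is the same for every $n$ in the shell.

\section{Conclusion and Discussion}
\label{sec:end}

We have constructed static finite-range Hamiltonians, with fixed local dimension, all of whose eigenstates are locally microcanonical. For these systems, the subsystem typicality postulated in Ref.~\cite{Wang} follows from the Hamiltonian. So do the strong ETH at nonzero temperature and the uniform decay of off-diagonal elements. By Lemma~\ref{lem:pert}(a) below, the conclusions persist, with slightly larger errors, on an open set of couplings at each size.

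The result is an existence theorem. The constant $F$ is large. The couplings depend on $L$, are not translation invariant, and span a very wide range of scales, so relaxation is extremely slow. The factor $e^{-S/2}$ for off-diagonal elements is established in mean square only, and our bound on each individual element is a power of $L$. We do not obtain Gaussian statistics for $R_{mn}$, and the weight in Eq.~\eqref{eq:sumrule} is concentrated at discrete frequencies.

It remains open whether the uniform off-diagonal bound can be made exponential, as it is for the circuits of Ref.~\cite{Tsuji}. The same holds for one dimension, since our construction uses crossing wires, and for a single translation-invariant finite-range interaction that works at all sizes.

\appendix

\section{Equivalence of Ensembles}
\label{app:LLT}

We prove Eq.~\eqref{eq:equiv} by the standard local limit argument. For $\beta>0$ the mean energy is at most $(M+1)/\beta$. Together with particle-hole symmetry, this gives $|\beta|\le C$ in the bulk. All occupation probabilities are therefore bounded away from $0$ and $1$.

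Let $I$ contain at most $\sqrt L$ modes. In the Gibbs state, let $\mathcal E_I=\sum_{a\notin I}\varepsilon_ax_a$ have mean $\mu_I$, variance $\sigma_I^2=\Theta(L^2J^2)$, and characteristic function $\varphi$. Every level retains at least $cL$ modes outside $I$. Thus, for $|\theta|\le\pi$,
\begin{equation}
|\varphi(\theta)|\le e^{-cL\sum_{j=1}^J\sin^2(j\theta/2)}\le e^{-cL^2\min(1,J^2\theta^2)} .
\end{equation}
For $|\theta|\le2\pi/J$, the second inequality follows from the terms $j\le J/2$. For larger $|\theta|$, it follows from $|\sum_j\cos j\theta|\le\pi/|\theta|\le J/2$.

For $|\theta|\le1/J$, we compare each factor of $\varphi$ with its Gaussian approximation and telescope. This gives
\begin{equation}
|\varphi(\theta)-e^{i\mu_I\theta-\sigma_I^2\theta^2/2}|\le CL^2J^3|\theta|^3e^{-cL^2J^2\theta^2}.
\end{equation}
Fourier inversion yields, uniformly in the integer $e$,
\begin{equation}
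\Pr(\mathcal E_I=e)=\frac{\exp[-(e-\mu_I)^2/2\sigma_I^2]+O(1/L)}{\sqrt{2\pi}\,\sigma_I}.
\end{equation}
The microcanonical law is the Gibbs law conditioned on $\mathcal E_\emptyset=JE$. The ratio of the two probabilities of a pattern on $I$ is therefore
\begin{equation}
\frac{\Pr(\mathcal E_I=JE-\sum_{a\in I}\varepsilon_ax_a)}{\Pr(\mathcal E_\emptyset=JE)}=1+O(1/L).
\end{equation}
Here we used $|e-\mu_I|\le|I|J$ and $\sigma_I^2/\sigma_\emptyset^2=1-O(|I|/L^2)$. Equation~\eqref{eq:equiv} follows.

\section{The Sorting Program}
\label{app:sort}

We prove Lemma~\ref{lem:sort}. The bit $z=x_0$ carries one unit of energy from place to place. Let $N_j$ be the number of particles at level $j$, with mode $0$ excluded from level $1$. The program has eight stages of $N^3$ sweeps each. Stages 7 and 8 are idle. In stages 2, 3, 5 and 6, only the first sweep is active.
\begin{enumerate}
\item Apply $(x_a,x_{a+1}):(0,1)\mapsto(1,0)$ to neighbors of equal level with $a\ge1$. This bubble sort moves the particles to the beginning of each level.
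\item Sweep upward. Start with $(z,x_1):(0,1)\mapsto(1,0)$. Wherever $\varepsilon_{a+1}=\varepsilon_a+1$, apply $(x_a,x_{a+1},z):(0,1,0)\mapsto(1,0,1)$. After each position, exchange the carrier-layer bits at the current and next sites. The bit $z$ then travels with the sweep, so each instruction is local.
\item Undo these exchanges in reverse order.
\item Sort as in stage 1, but toward the end of each level.
\item Repeat the exchanges of stage 2.
\item Undo them. On the way down, apply $(x_a,x_{a+1},z):(1,0,1)\mapsto(0,1,0)$ at each level boundary. Finish with $(z,x_1):(1,0)\mapsto(0,1)$.
\end{enumerate}
Patterns not listed are unchanged. No mode at a level boundary lies in the carrier layer, so the exchanges serve only to transport $z$. The output of a run depends only on the initial counts $(z,N_1,\dots,N_J)$.

Treat level $0$ as a reservoir that always offers both particles and vacancies. If $z=0$, stage 2 lowers one particle from the lowest occupied level $j\ge1$ to level $j-1$ and sets $z=1$. If $z=1$, stage 6 raises one particle from $i$ to $i+1$, for the largest $i\ge0$ at which this is possible, and sets $z=0$.

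The empty and the completely filled patterns are alone in their shells. In every other shell, $z=0$ after the first run. In each later run $i\ge j-1$, since the lowering can be undone. If $i=j-1$, the counts are unchanged. Otherwise $\sum_ll^2N_l$ increases by $2(i-j+1)>0$. The counts therefore become constant.

Consider constant counts, and remove one particle from the lowest occupied level $j$. No remaining particle has a vacancy in the level directly above it. The counts of the remaining $n'$ particles are thus those obtained by filling the last $n'$ modes of the path. Hence
\begin{equation}
JE=\sum_{a>M-n'}\varepsilon_a+j,\qquad 1\le j\le\varepsilon_{M-n'} .
\end{equation}
These ranges of $JE$ are disjoint for different $n'$. So $E$ determines $n'$ and $j$, hence the counts and the final pattern.\qed

\section{Gadgets Valid on the Entire Spectrum}
\label{app:gadget}

\subsection{Two perturbation lemmas}

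Say that $K'$ \emph{refines} $K$ to accuracy $\delta$ if every unit eigenvector of $K'$ is within $\delta$ of a unit eigenvector of $K$. Accuracies add under composition. Let $\mathcal P_K(W)=\sum_e\Pi^K_eW\Pi^K_e$, where $\Pi_e^K$ are the spectral projectors of $K$. All limits below are taken at fixed $L$.

\begin{lemma}\label{lem:pert}
Let all operators be Hermitian.

(a) If $K_j\to K$, then $K_j$ refines $K$ with accuracy tending to zero.

(b) As $\mu\to0^+$, the unit eigenvectors of $K+\mu W$ uniformly approach the set of joint unit eigenvectors of $K$ and $\mathcal P_K(W)$.
\end{lemma}

\begin{proof}
By compactness it suffices to examine convergent sequences of eigenvectors, which makes (a) immediate. For (b), let $(K+\mu W)\psi_\mu=e_\mu\psi_\mu$ and $\psi_\mu\to\psi$, so that $K\psi=e\psi$. Then
\[
\Pi^K_eW\psi_\mu=\mu^{-1}(e_\mu-e)\,\Pi^K_e\psi_\mu .
\]
In the limit, $\Pi^K_eW\psi$ is proportional to $\psi$.
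\end{proof}

\begin{lemma}\label{lem:gadget}
Let $K=K_0+iBD$, where $K_0$ is even and Hermitian. Let $B,D$ be odd, Hermitian and anticommuting, with $B^2=1$. Let $\alpha,\zeta$ be Majoranas that occur in none of them. For any $\delta>0$ there are $\theta$ and $\Delta$ such that
\begin{equation}
K'=\Delta\, i\alpha(\zeta\cos\theta+B\sin\theta)+K_0-\frac{i\zeta D}{\sin\theta}
\end{equation}
refines $K$ to accuracy $\delta$.
\end{lemma}

\begin{proof}
Put $\zeta'=\zeta\cos\theta+B\sin\theta$ and $B'=B\cos\theta-\zeta\sin\theta$. Then $\alpha,\zeta',B'$ are mutually anticommuting Hermitian involutions. The involution $\Sigma=i\alpha\zeta'$ anticommutes with $\zeta'$ and commutes with $B'$ and $D$. Since $\zeta=\zeta'\cos\theta-B'\sin\theta$,
\[
\mathcal P_\Sigma(K'-\Delta\Sigma)=\tfrac12(K_0+\Sigma K_0\Sigma)+iB'D .
\]
As $\theta\to0$, $\Sigma$ tends to $i\alpha\zeta$, which commutes with $K_0$. The right side thus tends to $K$. Choose $\theta$ small by Lemma~\ref{lem:pert}(a), and then $\Delta$ large by Lemma~\ref{lem:pert}(b).
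\end{proof}

The lemma replaces $B$ by a single Majorana $\zeta$ in any chosen set of terms, at the price of two new terms $i\alpha\zeta$ and $i\alpha B$. The limiting effective Hamiltonian is the same for both values of $\Sigma$. Below, $B$ always consists of hidden Majoranas. All the Hamiltonians then commute with $H_0$, and we apply the lemmas within each shell.

\subsection{Product form of the dynamics}

The steps of a sweep are labeled by $(f,u,v)$, with $0\le u,v<N$ and $0\le f<2^b$. Here $2^b$ is the least power of two exceeding $F$. A label with $f<F$ and $u,v<L$ denotes site $v$ of line $u$ of layer $f$, all counted in the direction of the sweep. The other labels are idle.

Thus $p$ consists of the stage, a repetition counter and $(f,u,v)$. The time $\tau$ consists of $r$, $d$, $s$, one bit selecting the sweep, and $(f,u,v)$. We write the counters whose ranges are powers of $N$ in base $q$, and all others in binary. Including direction and orientation, there are $80$ base-$q$ digits and $2b+7$ binary digits.

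An \emph{address} fixes the binary digits of $p$ or $\tau$ and the values of $u$ and $v$. For sweeps that are active only once in their stage or block, it also fixes the repetition counter, or $s$, to zero. Its projector $\Pi_{\rm ad}$ is a product over digits. For an address at site $(X,Y)$, each of $u,v$ is one of $X$, $L-1-X$, $Y$, $L-1-Y$.

Write $U$ as its value when all instructions and gates are idle, plus one correction for each address. The counter parts of a correction have the form $\mathsf S^{e}\Pi_{\rm ad}\mathsf S^{-e'}$, where $e,e'\in\{0,1\}$ and $\mathsf S$ increments $p$ or $\tau$. Corrections from $U_0$ also carry the factor $|0\rangle\langle T-1|$ and an operator on direction and orientation. The idle part involves only increments, these factors, and $|P-1\rangle\langle P-1|$. We assign it to an arbitrary site.

An increment is a sum over carry patterns of products over digits. On a base-$q$ digit its factors are $1$, $|0\rangle\langle q-1|$ or $\sum_{j<q-1}|j+1\rangle\langle j|$. Consequently, in every term of $U$ or $U^\dagger$, the factor on a base-$q$ digit has one of an absolutely bounded number of forms. Each form contains at most one variable projector $|j\rangle\langle j|$, where $j$ is the corresponding digit of $X$, $L-1-X$, $Y$ or $L-1-Y$.

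Every Hermitian matrix is a real combination of five Hermitian involutions (compare Ref.~\cite{PT}). To see this, subtract a multiple of the identity to make it traceless. Write the result as $\sum_j\rho_j(e_j-e_{j+1})$, where $e_j$ are rank-one eigenprojectors and $\rho_j$ are partial sums of eigenvalues. The sums over even and over odd $j$ are each a direct sum of blocks $\rho_j\sigma^z$ and zeros. After rescaling so that $|\rho_j|\le1$, each is the mean of two involutions, with blocks $\rho_j\sigma^z\pm(1-\rho_j^2)^{1/2}\sigma^x$ and $\pm1$.

Apply this to the Hermitian and anti-Hermitian parts of each base-$q$ factor, and use the Pauli basis on binary digits. We obtain
\begin{equation}
K\equiv3+e^{i\vartheta}U+e^{-i\vartheta}U^\dagger=\sum Z_1\cdots Z_{n_d}\,O ,
\label{eq:product}
\end{equation}
where $Z_i$ is an even Hermitian involution on digit $i$. We have added a trivial digit to make the number $n_d$ of digits even. Each $O$ is even, Hermitian and commutes with $H_0$. It involves only $\chi_0$ and at most four data modes near one site. At most two of these are wire modes, and they lie in the same layer.

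The description of the factors gives two counting properties. First, only $O(q)$ different pairs $(i,Z_i)$ occur. Second, each row and each column can be given a list of at most $C_0\log F$ pairs, with $C_0$ absolute, such that a term at $(X,Y)$ uses only the lists of column $X$ and row $Y$.

Choose $\vartheta$ so that $\mathrm{Re}(e^{i\vartheta}\lambda)$ separates the distinct eigenvalues of $U$. Take new hidden Majoranas $\chi_1,\dots,\chi_{n_d}$, and let $\Gamma$ be the Hermitian involution proportional to their product. Define
\begin{equation}
K_*=\Gamma K+6Q .
\end{equation}
The operators $\Gamma$, $K$ and $Q$ commute, and $1\le K\le5$. An eigenvalue of $K_*$ therefore determines those of all three. In particular, every eigenvector of $K_*$ is an eigenvector of $U$ and $Q$.

\subsection{Reduction to wires that meet}

Call a term \emph{admissible} if it is a product of hidden Majoranas and a data operator $O$ such that:
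\begin{itemize}
\item the wires of the Majoranas lie in different layers and pass through a common site;
\item $O$ commutes with $H_0$ and acts within a bounded distance of that site;
\item $O$ involves at most two wire modes, both in one layer different from those of the Majoranas' wires.
\end{itemize}
We refine $K_*$ to a sum of admissible terms in three steps, applying Lemma~\ref{lem:gadget} one gadget at a time. The crossing layout resembles the embedding of complete graphs in Ref.~\cite{Choi}.

\emph{Step 1.} Up to a phase, each term of $\Gamma K$ is $(\chi_1Z_1)\cdots(\chi_{n_d}Z_{n_d})O$. The odd involution $B=\chi_iZ_i$ anticommutes with the rest of such a term, which is odd and involves other Majoranas. For each of the $O(q)$ pairs $(i,Z_i)$, replace $B$ by a new Majorana in all these terms. We call the resulting terms \emph{site terms}. All other terms, including $6Q$, are \emph{core terms}.

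\emph{Step 2.} Expand the core terms in Majorana monomials, using the rotated basis in the memory. Each $i\alpha\chi_iZ_i$ gives at most $q^2$ monomials of degree $O(\log q)$, and $Q$ has degree $q^3$. In a monomial of degree above four, replace a triple $B=i\gamma\gamma'\gamma''$ by one Majorana. This lowers the degree by two and adds terms of degrees two and four. After $O(q^3\log q)=o(L)$ gadgets, every core term has degree at most four.

Call all hidden Majoranas used so far \emph{sources}. There are $o(L)$ sources and $o(L)$ core terms. We assign the physical sources to different rows of one wire layer.

\emph{Step 3.} With $B$ a single Majorana, the gadget replaces it by a \emph{copy} $\zeta$. Give each core term its own column. Replace its Majoranas by copies, choosing every $\zeta$ and $\alpha$ from the wires of that column.

Next, for each column, make two copies of $\chi_0$ and of each source on its list, again with $\zeta$ and $\alpha$ from that column. For each row $Y$, make two copies of each source on its list, with $\zeta$ from that row and $\alpha$ from column number $Y$. Split each site term into its parts with and without $\chi_0$. In each part, replace every source by a copy on the row or column of the site. Of the two copies, use one outside the wire layer touched by $O$.

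The site and core terms are now admissible. Each new bilinear joins two wires of one column, or a column wire and a row wire, so it is admissible too. This remains true when the rotated memory operators are expanded in physical ones.

Each row and column uses at most $C_1\log F$ wires, with $C_1$ absolute. We fix $F_1$ so that $F_1\ge C_1\log(4F_1+2)$. We have thus obtained a sum $K_{\rm adm}$ of admissible terms that refines $K_*$ to any desired accuracy.

\section{Local Couplings from Zero-Mode Tails}
\label{app:wire}

It remains to replace the hidden Majoranas in an admissible term by operators at the common site. We do this by giving each hidden Majorana a weak tail along its wire.

Write $\hat n_a=(1+ib_ab_a')/2$ for the modes of a wire. Let $b_{a^-}$ be the operator $b$ on the neighboring site toward the home. At the home itself, let it be the hidden Majorana $\gamma$. On every wire, make the replacement
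\begin{equation}
\varepsilon_a\,ib_ab_a'\ \longrightarrow\ i(\varepsilon_a'b_a+t\,b_{a^-})b_a'
\end{equation}
in $H_0$, and call the result $H_t$.

The single-particle levels of a wire are the singular values of its $L\times(L+1)$ coefficient matrix. At $t=0$ they equal the $\varepsilon'_a$. Since the $\varepsilon_a$ on a wire are positive and distinct, the implicit function theorem gives $\varepsilon_a'(t)\to\varepsilon_a$ for which the singular values are exactly $\varepsilon_a$. The singular vectors are continuous at $t=0$. Hence
\begin{equation}
H_t=\mathcal V_tH_0\mathcal V_t^\dagger,\qquad \mathcal V_t\to1\quad(t\to0),
\end{equation}
where $\mathcal V_t$ rotates the Majoranas of each wire, including its hidden one, among themselves. The zero mode is
\begin{equation}
\tilde\gamma=\mathcal V_t\gamma\mathcal V_t^\dagger=v_\gamma\gamma+\sum_av_ab_a,\qquad v_a=-\frac{t\,v_{a^-}}{\varepsilon_a'} .
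\end{equation}
For small $t\ne0$, every $v_a$ is nonzero. We may therefore write $b_a/v_a=\tilde\gamma+\cdots$. The omitted terms have Bohr frequencies equal to plus or minus a level of that layer, in units of $1/J$.

In each admissible term $\gamma^{(1)}\cdots\gamma^{(j)}O$, replace every hidden Majorana by $b_a/v_a$, taken on its wire at the common site. Let $W^{(t)}$ be the Hermitian part of the sum. It is a sum of even terms whose range is bounded by an absolute constant.

We compute $\mathcal P_{H_t}(W^{(t)})$, which is the part of zero frequency. Expand $O$ in monomials in $c_a,c_a^\dagger$, each commuting with $H_0$. Let $f_0$ be the wire layer it touches, if any. The nonwire factor of a monomial has a definite frequency, which is a signed sum of at most two levels of layer $f_0$. The wire factor contains at most four operators. Under $H_t$, each of these has components of frequency zero or plus or minus a level of that layer.

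Every frequency of the whole term is therefore a signed sum of at most six levels of layer $f_0$ and at most one level of each other wire layer. By Eq.~\eqref{eq:bands}, it differs by at most $(F+6)L$ from $\sum_fk_f\Lambda_f$, where $k_f$ is the signed number of levels from layer $f$ and $|k_f|\le6$. If $f$ is the largest index with $k_f\ne0$, this sum has modulus at least
\begin{equation}
\Lambda_f\Big(1-\frac69\Big)\ge\frac{10}{3}FL>(F+6)L .
\end{equation}
Zero frequency thus requires all $k_f=0$. Each factor $b_a/v_a$ is alone in its layer, so it must contribute its zero mode. The zero-frequency part of the term is exactly $\tilde\gamma^{(1)}\cdots\tilde\gamma^{(j)}\mathcal P_{H_t}(O)$.

As $t\to0$, we have $\mathcal V_t^\dagger\mathcal P_{H_t}(O)\mathcal V_t=\mathcal P_{H_0}(\mathcal V_t^\dagger O\mathcal V_t)\to O$. Hence
\begin{equation}
\mathcal V_t^\dagger\,\mathcal P_{H_t}(W^{(t)})\,\mathcal V_t\longrightarrow K_{\rm adm},
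\end{equation}
and the left side commutes with $H_0$. Finally, set
\begin{equation}
H=H_t+\mu W^{(t)} .
\end{equation}
Choose first $t$ and then $\mu$ sufficiently small. The norms of the local terms of $H-H_0$ then sum to at most $\delta$. By Lemma~\ref{lem:pert}, every eigenvector of $H$ is as close as we wish to a joint eigenvector of $H_0$ and $K_{\rm adm}$. By Appendix~\ref{app:gadget}, that vector is in turn as close as we wish to a joint eigenvector of $H_0$, $U$ and $Q$. This proves Lemma~\ref{lem:local}.\qed

\end{document}
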